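\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newtheorem{proposition}{PROPOSITION}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\cA{{\cal A}}
\def\cE{{\cal E}}
\def\cH{{\cal H}}
\def\cN{{\cal N}}
\def\Kos{{\rm Kos}}
\def\tl{\tilde\lambda}
\def\pf{\noindent{\bf Proof} }

\begin{document}

\begin{center}
{\large\bf CONSISTENT INTERACTIONS OF GAUGE FIELDS\\[2mm]
OF ARBITRARY YOUNG SYMMETRY TYPE}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the local Poincar\'e invariant interactions of massless bosonic gauge fields of arbitrary Young symmetry type in Minkowski space of dimension $D\geq5$, with no bound on the number of derivatives. We classify the covariant cubic vertices. We then show that the fate of a vertex with $k$ derivatives is governed by the largest number $s$ of columns of its three diagrams. If $k<2s$ the vertex is obstructed at quartic order, whatever other such fields are present, unless it is of Yang--Mills or Einstein type. Any combination of vertices with $k>2s$ extends to a local gauge theory to all orders, and vertices with $k=2s$ meet no obstruction beyond order $D+1$. We furthermore prove that, to all orders, $p$-forms are the only other fields which can interact with an Einstein graviton.
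\end{abstract}

\section{Introduction}

The purpose of this paper is to find out which local interactions are possible, in flat space, between massless gauge fields of arbitrary Young symmetry type. The linear theory of these fields is well understood. For symmetric potentials, the $N$-complexes of Dubois-Violette and Henneaux \cite{DVH} arrange gauge parameters, potentials, curvatures and Bianchi identities in exact sequences. This was extended to all diagrams in \cite{BB}, and free actions go back to \cite{Lab}, \cite{SZ}. Our subject is their nonlinear deformations.\\

Throughout, $W=\R^{D-1,1}$ is Minkowski space with the mostly plus metric, $D\geq5$, and Young diagrams have at most $r=\lfloor (D-2)/2\rfloor$ rows. We denote by $V_Y$ the space of traceless tensors of type $Y$ on $\C^{D-2}$; every irreducible representation of the little group $SO(D-2)$ occurs in one of these. The number of columns of $Y$ is written $s(Y)$. Thus $s(Y)\leq1$ for the $p$-forms, among which we count the scalars. A {\sl graviton} is a field whose diagram is one row of two cells.

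We fix a finite collection of fields, with repetitions allowed, and we let $V$ be the sum of their $V_Y$. Let $S_2$ be the sum of their free Batalin--Vilkovisky actions, all taken with the sign which gives positive energy (see Section 2). A {\sl deformation} is a formal series
\[
S=S_2+S_3+S_4+\cdots
\]
where $S_n$ is a real local functional of ghost number zero and of degree $n$ in the fields, ghosts and antifields, invariant under the connected Poincar\'e group. Each $S_n$ may be a formal series in the number of derivatives. With $\delta=(S_2,\cdot)$, the master equation $(S,S)=0$ reads
\begin{equation}\label{master}
\delta S_n+o_n=0,\qquad o_n=\frac12\sum_{a=3}^{n-1}(S_a,S_{n+2-a}).
\end{equation}
The deformation is {\sl consistent to order $m$} if (\ref{master}) holds for $n\leq m$. This is the usual form of the problem of deforming an action together with its gauge symmetries \cite{BH}.\\

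The first step is to find the {\sl cubic vertices}, i.e. the $\delta$-cohomology classes of the possible $S_3$. Write $\C^{D-2}=\C e_+\oplus W'\oplus\C e_-$, where $e_\pm$ are null, $e_+\cdot e_-=1$ and $W'=\C^{D-4}$ is their orthogonal. Giving {\sl helicity} $\pm1$ to $e_\pm$ and $0$ to $W'$ defines a grading $V_Y=\oplus_hV_Y[h]$ with $|h|\leq s(Y)$. The rotations $f_a=e_-\wedge a$, $a\in W'$, commute and lower helicity by one. They make $V_Y$ a module over the symmetric algebra $U$ of $W'$.

\begin{theorem}\label{T1}
The complexified space of cubic vertices with $k$ derivatives between three distinct fields of types $Y_1,Y_2,Y_3$ is isomorphic to the space of $SO(D-4)$-invariant linear forms on the part of helicity $k$ of
\[
V_{Y_1}\otimes_UV_{Y_2}\otimes_UV_{Y_3}.
\]
If the numbers $s_i=s(Y_i)$ satisfy $s_1\geq s_2\geq s_3$, it vanishes unless
\begin{equation}\label{range}
s_1+s_2-s_3\leq k\leq s_1+s_2+s_3.
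\end{equation}
\end{theorem}

When fields coincide one takes the symmetric part. By a {\sl vertex of $S_3$} we mean a nonzero component of its class with given fields and given $k$, and for such a vertex we set $s=\max(s_1,s_2,s_3)$.

The two classical examples have $k=s$. A vertex is of {\sl Yang--Mills type} if $k=1$ and it couples three vectors, or a vector and two scalars. It is of {\sl Einstein type} if $k=2$ and it couples three gravitons, or a graviton and two $p$-forms of the same degree. Our main result states that, with these two exceptions, consistency is decided by the threshold $k=2s$.

\begin{theorem}\label{T2}
Let $S_2+S_3$ be consistent to order $3$.
\begin{enumerate}
\item[$(i)$] If it can be completed to order $4$, then every vertex of $S_3$ with $k<2s$ is of Yang--Mills type or of Einstein type.
\item[$(ii)$] If all the vertices of $S_3$ have $k>2s$, then it can be completed to all orders.
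\item[$(iii)$] If all the vertices of $S_3$ have $k\geq2s$, then every completion to order $D+1$ can be continued to all orders.
\end{enumerate}
\end{theorem}

Part $(i)$ does not forbid, by itself, nonminimal couplings of mixed symmetry fields to gravity, or couplings which start at high order. These are excluded by the next result.

\begin{theorem}\label{T3}
Let $S$ be consistent to all orders. There is an orthogonal $SO(D-2)$-invariant decomposition $V=V^{(0)}\oplus\dots\oplus V^{(N)}$ such that:
\begin{enumerate}
\item[$(i)$] for $a\geq1$, $V^{(a)}$ consists of exactly one graviton and of $p$-form states, which all couple to this graviton by vertices of Einstein type with the same nonzero constant;
\item[$(ii)$] no vertex of Einstein type involves $V^{(0)}$;
\item[$(iii)$] all tree amplitudes involving two different summands vanish.
\end{enumerate}
If there is no form of degree $(D-2)/2$ in the collection, then an orthogonal change of basis of the fields and a formal local canonical transformation bring $S$ to the form $S^{(0)}+\dots+S^{(N)}$, where $S^{(a)}$ depends only on the fields of $V^{(a)}$.
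\end{theorem}

In particular a field with at least two columns which is not a graviton lies in $V^{(0)}$. It interacts neither with an Einstein graviton nor with anything that gravitates.\\

Let us compare these statements with earlier work. For mixed symmetry, the cohomological no-go theorems \cite{BBH}, \cite{Biz}, \cite{BC}, \cite{BBC} concern diagrams with two columns, and so do the consistent interactions found by Brandt \cite{Bra}. For arbitrary diagrams, Metsaev constructed large families of cubic vertices in light-cone gauge \cite{Met1} and in covariant form \cite{Met2}, and gave the complete light-cone lists for $D=5,6$. The use of $SO(D-4)$, and the bounds (\ref{range}) for symmetric tensors, come from \cite{Met1}.

For symmetric tensors, Joung and Taronna \cite{JT} sorted the cubic vertices according to their effect on the gauge transformations, and the inequality $k\geq2s$ appears there. Quartic obstructions for symmetric tensors are found in \cite{BBL}, \cite{Tar}, \cite{RT}. In four dimensions, where there is no mixed symmetry, the same threshold was found by McGady and Rodina \cite{MR} from the four-particle test of \cite{BeC}; see \cite{Ser} for a recent and more general analysis. Our proof of Theorem~\ref{T2}$(i)$ adapts their counting of poles. Theorem~\ref{T3} uses Weinberg's soft argument \cite{Wei}, in the spirit of \cite{Por}, and the algebra of gravitons of \cite{BDGH}. What is new here is that the results hold for all Young diagrams in every dimension $D\geq5$, that they concern covariant local actions, and that the obstruction is matched by an existence theorem to all orders. The main tool is the local cohomology of the BRST complex along the loci where momenta vanish.\\

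The paper is organized as follows. Section 2 describes the free theory and Section 3 its complexes of local functionals. Theorem~\ref{T1} is proved in Section 4 and Theorem~\ref{T2}$(i)$ in Section 5. Section 6 is a digression on the cohomology of the light cone, which is the basis for the proof of Theorem~\ref{T2}$(ii)$, $(iii)$ in Section 7. Section 8 contains the proof of Theorem~\ref{T3}. In Section 9 we give examples and say what is left open.

\section{Young diagrams and free gauge fields}

We use the orthosymplectic form of the free action \cite{SZ}. Its reduction to the formulation of Labastida, by elimination of generalized auxiliary fields, is given in \cite{AGT}. Derivatives $\partial_\mu$ are written $p_\mu$, without a factor $i$, and spaces are complexified without change of notation. We denote by $\cN$ the set of nonzero complex null vectors. For $p\in\cN$, let $V_Y(p)$ be the space of traceless tensors of type $Y$ on $p^\perp/p$. These spaces form a vector bundle $\cE_Y$ on $\cN$, which we identify with its dual by the metric.

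Let $\widehat W=\R\gamma_-\oplus W\oplus\R\gamma_+$, in degrees $-1,0,1$, and extend the metric to a graded symmetric form by $(\gamma_-,\gamma_+)=1$. The operators $q=q(p)$ and $m$ whose only nonzero values are
\[
q\gamma_-=p,\qquad qw=(p\cdot w)\gamma_+\quad(w\in W),\qquad m\gamma_-=\gamma_+
\]
belong to $\mathfrak{osp}(\widehat W)$. They commute and satisfy $q^2=p^2m$. The graded Schur module $\widehat W^Y$ carries a nondegenerate invariant form, and we let $T_Y$ be its subspace of traceless tensors. Since $\gamma_\pm$ are odd, $T_Y$ lies in degrees $-r,\dots,r$.

\begin{lemma}\label{L1}
The form is nondegenerate on $T_Y$. For $p\in\cN$, the cohomology of $q(p)$ on $T_Y$ is $V_Y(p)$, in degree zero.
\end{lemma}

\pf Let $\tau$ be the sum, over all pairs of entries, of the trace followed by the insertion of the inverse form. The Casimir operator on $\widehat W^Y$ is $\chi(Y)-2\tau$, where $\chi(Y)$ is the sum of $D-3+2(j-i)$ over the cells $(i,j)$ of $Y$. Each term of this sum is positive because $i\leq r$. The image of $\tau$ lies in the span $I$ of the tensors containing the inverse form as a factor, and $I$ is a quotient of a sum of modules $\widehat W^{Y'}$ with $Y'\subsetneq Y$. By induction, the eigenvalues of the Casimir operator on $I$ are smaller than $\chi(Y)$. Thus $\tau$ is invertible on $I$. As $\tau$ is self-adjoint, $\widehat W^Y=I\oplus\ker\tau$ and $\ker\tau=I^\perp=T_Y$.

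The cohomology of $\widehat W$ is $p^\perp/p$, so that of $\widehat W^Y$ is $(p^\perp/p)^Y$. On it $\tau$ induces the analogous operator for the metric of $p^\perp/p$, whose kernel is $V_Y(p)$. $\square$\\

Set $F_Y=T_Y\oplus cT_Y$, with $c$ of degree one, and
\[
Q(x+cy)=qx-my+c(p^2x-qy),\qquad b(x+cy)=y.
\]
Then $Q^2=0$ and $Qb+bQ=p^2$. The free action of a field $\Psi$ with values in $F_Y$ is
\[
S_2=\frac12\int d^Dx\int dc\,(\Psi,Q(\partial)\Psi).
\]
For one cell, for instance, it gives the Maxwell action after elimination of an auxiliary scalar. By Lemma~\ref{L1}, the cohomology of $Q(p)$ for $p\in\cN$ is $V_Y(p)\oplus cV_Y(p)$.

The linear local functions of $\Psi$ form the complex $C_Y=F_Y^*\otimes\C[p]$, with differential $\delta$ transposed to $Q$. Its degree is the ghost number, which lies between $-r-1$ and $r$. The {\sl weight} of a monomial is its number of derivatives, minus its ghost number, plus its number of factors dual to $cT_Y$. The differential preserves the weight and the antibracket lowers it by two. The number $k$ of derivatives of a vertex means its weight. Weights are nonnegative in ghost number zero, so formal series can be treated one weight at a time.

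\begin{lemma}\label{L2}
The complex $C_Y$ is exact where $p^2\neq0$. Near a point of $\cN$ it is homotopy equivalent to multiplication by $p^2$ between two free modules in degrees $-1$ and $0$. Its cohomology sheaf on $\{p\neq0\}$ is $\cE_Y$.
\end{lemma}

\pf The first claim holds because $p^2$ is homotopic to zero. Over the local ring at a point of $\cN$, a minimal model of $C_Y$ has two terms, both of rank $\dim V_Y$. Its matrix vanishes on $\cN$, since the fibre cohomology has constant dimension there. It is therefore $p^2\phi$, and $\phi$ is invertible because $p^2$ is homotopic to zero. $\square$\\

We shall twice use the following known fact (compare \cite{Wei2}).

\begin{lemma}\label{L3}
Let $R$ be an irreducible Lorentz tensor representation with first row of length $\ell$, and let $\cE$ be a tensor product of bundles $\cE_Y$. A nonzero Lorentz covariant family of linear maps $R\to\cE(p)$, $p\in\cN$, is homogeneous of degree $\ell$ in $p$. If $R$ is the space of traceless symmetric $2$-tensors $\epsilon$, it factors through $\epsilon\mapsto\epsilon(p,p)$.
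\end{lemma}

\pf The null rotations fixing $p$ act trivially on $\cE(p)$, so the map factors through their coinvariants in $R$. By highest weight theory, a boost $p\mapsto zp$ acts on these coinvariants by $z^{-\ell}$, and in the last case they are given by $\epsilon(p,p)$. The boost acts trivially on $p^\perp/p$. $\square$

\section{Complexes of local functionals}

Choose $n\geq3$ fields of the collection, and write $C_i$, $\cE_i$, $V_i$, $s_i$ for the objects attached to the $i$-th one. Put $P=p_1+\dots+p_n$. The multilinear translation invariant local functionals of these fields form the complex
\[
K_n=(C_1\otimes\dots\otimes C_n)/(P)
\]
of free modules on the vector space $\{P=0\}$ of dimension $(n-1)D$. Reality, Lorentz invariance and graded symmetry select direct summands. They may therefore be ignored when one asks whether a cocycle is exact.

Let $X_n=\{p\in\cN^n\mid P=0\}$ and $p_I=\sum_{i\in I}p_i$. A point of $X_n$ is {\sl general} if its momenta are not all collinear, $p_I\neq0$ for $0<|I|<n$, and $p_I^2\neq0$ for $2\leq|I|\leq n-2$.

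\begin{lemma}\label{L4}
For $n\geq3$, $X_n$ is a normal complete intersection in $\cN^n$, of dimension $n(D-1)-D$. Its collinear locus has codimension at least two, and its general points are dense.
\end{lemma}

\pf The differential of $P$ has image $\sum p_i^\perp$, so it is onto away from the collinear locus. This locus has dimension $D+n-3$, which is less than $n(D-1)-D$ by $(n-2)(D-2)-1\geq2$. This gives the dimension, and normality follows from Serre's criterion. The set where $p_I=0$ is $X_{|I|}\times X_{n-|I|}$, with $X_2\simeq\cN$, and has codimension at least $D-2$. For $2\leq|I|\leq n-2$, the set where $p_I\in\cN$ is a fibre product of $X_{|I|+1}$ and $X_{n-|I|+1}$ over the homogeneous space $\cN$, and has codimension one. $\square$\\

For nonempty $I$, let $Z_I\simeq X_{n-|I|}$ be the set where $P=0$, $p_i=0$ for $i\in I$ and $p_i\in\cN$ for $i\notin I$. It is empty for $|I|=n-1$ and it is the origin for $|I|=n$. We use the long exact sequences and the K\"unneth formula of local cohomology \cite{Har}. We also use the following vanishing: on a smooth variety, a bounded complex of finite free modules in degrees $\geq d$ has no local cohomology in degrees $<d+e$ along a subvariety of codimension $e$.

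\begin{proposition}\label{P1}
Evaluation on plane wave solutions is an isomorphism from $H^0(K_n)$ onto the space of regular sections of $\cE_1\boxtimes\dots\boxtimes\cE_n$ on $X_n$.
\end{proposition}

\pf By Lemmas~\ref{L2} and \ref{L4}, outside the closed set $Z=\bigcup Z_I$ the complex $K_n$ resolves this bundle on $X_n$. It suffices to show that its local cohomology along each $Z_I$ vanishes in degrees $\leq1$. Near $Z_I$ the complex is homotopy equivalent to a free complex in degrees $\geq-n-|I|r$. Note that $D-1-r=\lceil D/2\rceil\geq3$. If $|I|\leq n-2$, the codimension of $Z_I$ is at least $|I|(D-1)+n-1$, so the local cohomology starts in degree at least $|I|\lceil D/2\rceil-1\geq2$. At the origin it starts in degree at least $n\lceil D/2\rceil-D\geq3$. $\square$\\

We now recall the sum over trees; see \cite{Kaj} for a treatment with all the Koszul signs. The antibracket is obtained from a contraction of one leg of a functional with one leg of another, summed over the fields. We denote this contraction by $\circ$. It is a chain map of degree one, and it makes sense for germs in momentum space.

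Consider trees with $n$ labelled leaves and with vertices of valence at least three. An internal edge $e$ is identified with the splitting $\{I,I^c\}$ of the leaves which it defines, and a tree $\Gamma$ with its set of internal edges. To $\Gamma$ one attaches a rational element $A_\Gamma$ of $K_n$, by putting the $S_a$ at the vertices and the propagator $b/p_I^2$ on the edges. The sign is chosen so that $\delta$ of the propagator is the contraction $\circ$. Let $A_{\Gamma,e}$ be the same expression with $\circ$ on the edge $e$.

\begin{lemma}\label{L5}
Let $S$ be consistent to order $n-1$ and let $\Sigma$ be a set of splittings. Then
\[
\delta\sum_{\emptyset\neq\Gamma\subset\Sigma}A_\Gamma=o_n-\sum_{e\in\Gamma,\ e\notin\Sigma,\ \Gamma\setminus e\subset\Sigma}A_{\Gamma,e}.
\]
\end{lemma}

\pf The action of $\delta$ on the propagators gives the $A_{\Gamma,e}$ with $e\in\Gamma\subset\Sigma$. By (\ref{master}), its action on the vertices gives minus the $A_{\Gamma,e}$ with $\emptyset\neq\Gamma\setminus e\subset\Sigma$. The terms with $\Gamma=\{e\}$ add up to $o_n$. $\square$\\

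Taking for $\Sigma$ all splittings, we see that if $S$ is consistent to order $n$ then $\cA_n=\sum_\Gamma A_\Gamma$ is a rational cocycle. Its value on $V(p_1)\otimes\dots\otimes V(p_n)$ at general points of $X_n$ is the {\sl tree amplitude}.

The trees containing an edge $\{I,I^c\}$ add up to $1/p_I^2$ times a numerator. Evaluate it on $Q$-closed arguments at a point where it is regular and $p_I\in\cN$. Up to an overall sign, one obtains
\begin{equation}\label{fact}
\sum_x\cA_{|I|+1}(\dots,x)\,\cA_{n-|I|+1}(x,\dots)
\end{equation}
where $x$ runs over an orthonormal basis of $V(p_I)$. Indeed both factors are cocycles in their remaining leg, and $b$ induces $cx\mapsto x$ in cohomology. This remains true when an external momentum vanishes.

\section{The cubic vertices}

Write $W=W_4\oplus W'$, where the complexification of $W_4=\R^{3,1}$ is $\C^2\otimes\C^2$. The scalar product is $(\lambda\tl)\cdot(\mu\tilde\mu)=-\langle\lambda\mu\rangle[\tl\tilde\mu]$, where the brackets are determinants, and complex conjugation exchanges the two factors. A pair of nonzero spinors with $p=\lambda\tl$ defines an isometry $\C^{D-2}\to p^\perp/p$. It is the identity on $W'$ and is given by
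\[
e_+\mapsto\frac{\mu\tl}{\langle\lambda\mu\rangle},\qquad e_-\mapsto\frac{\lambda\tilde\mu}{[\tl\tilde\mu]},
\]
independently of $\mu$ and $\tilde\mu$. Thus $v\in V[h]$ defines an element of $V(p)$, which is multiplied by $(\tilde z/z)^h$ under $(\lambda,\tl)\mapsto(z\lambda,\tilde z\tl)$. We abbreviate $\langle\lambda_i\lambda_j\rangle$ and $[\tl_i\tl_j]$ to $\langle ij\rangle$ and $[ij]$.\\

\noindent{\bf Proof of Theorem~\ref{T1}} By Proposition~\ref{P1}, the vertices are the invariant sections on $X_3$ which are homogeneous of degree $k$. By Lemma~\ref{L4} we may remove the collinear locus. What remains is the set of bases $(p_1,p_2)$ of isotropic planes, which is one orbit of $SO(D,\C)$ by Witt's theorem. We take the base point
\begin{equation}\label{base}
\lambda_1=\lambda_2=\lambda_3=\lambda,\qquad\tl_1+\tl_2+\tl_3=0
\end{equation}
with $[12]=1$. An invariant section is then a trilinear form $g$ on $V_1\times V_2\times V_3$ invariant under the stabilizer of this point.

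The stabilizer is connected, with Lie algebra $\mathfrak{so}(W')\oplus(\Pi\wedge W')\oplus\wedge^2\Pi$, where $\Pi=\lambda\otimes\C^2$. The last summand acts trivially on $p_i^\perp/p_i$, and $\lambda\tilde\nu\wedge a$ acts there as $[\tl_i\tilde\nu]f_a$. The three numbers $[\tl_i\tilde\nu]$ are arbitrary with sum zero. Hence $g$ must be $SO(D-4)$-invariant and satisfy
\begin{equation}\label{bal}
g(f_av_1,v_2,v_3)=g(v_1,f_av_2,v_3)=g(v_1,v_2,f_av_3),
\end{equation}
and there is no other condition. A Lorentz transformation which rescales $\lambda$ shows that the degree $k$ is the sum of the helicities. This is the first assertion.

By the Poincar\'e--Birkhoff--Witt theorem, $V_i$ is generated over $U$ by $V_i[s_i]$. So (\ref{bal}) shows that $g$ is determined by its restriction to
\begin{equation}\label{top}
V_1[s_1]\times V_2[s_2]\times V_3[k-s_1-s_2].
\end{equation}
This gives (\ref{range}). $\square$\\

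By homogeneity, the amplitude at (\ref{base}) is $[12]^kg$ for any value of $[12]$. On the conjugate configurations, where the $\tl_i$ are collinear, the sum of the helicities is $-k$. By (\ref{range}) one always has $k\geq s$, and the case of equality is very rigid.

\begin{proposition}\label{P2}
For a nonzero vertex with $k=s_1\geq1$, the diagram $Y_1$ is a single row and $Y_2=Y_3$. The vertex is determined by the form
\[
(x,y)\mapsto(-1)^hg(e_+^{\otimes k},x,y),\qquad x\in V_2[h],
\]
which is $SO(D-2)$-invariant. For $k=1$ the vertex is of Yang--Mills type, and for $k=2$ it is of Einstein type.
\end{proposition}

\pf For $v\in V_1[k]$ and $x\in V_2[h]$, put $B_v(x,y)=(-1)^hg(v,x,y)$. This form has helicity zero, and by (\ref{bal}) it is annihilated by the $f_a$. For $a^2\neq0$, the elements $e_\pm\wedge a$ and the helicity span a copy of $\mathfrak{sl}_2$, so $B_v$ is annihilated by $e_+\wedge a$ too. These elements generate $\mathfrak{so}(D-2)$, so $B_v$ is invariant.

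The map $v\mapsto B_v$ is nonzero by (\ref{top}), whence $Y_2=Y_3$. It is $SO(D-4)$-equivariant, so $V_1[k]$ contains the trivial representation. But $V_1[k]$ is the space of traceless tensors on $W'$ whose diagram is $Y_1$ without its first row. That diagram has at most $(D-4)/2$ rows and must therefore be empty. Finally, either $s_2<k$, or $s_2=k$ and the same argument shows that $Y_2$ is a row. This gives the last assertion. $\square$

\section{The obstruction below the threshold}

In this section $S$ is consistent to order $4$, and $g$ is the trilinear form on $V$ defined by the whole of $S_3$. We say that a triple $(h_1,h_2,h_3)$ is {\sl present} if $g$ does not vanish on $V[h_1]\times V[h_2]\times V[h_3]$. This does not depend on the order of the $h_i$. If $k$ is the sum of a present triple, then $h_i\leq k$ by (\ref{range}). So any two of the $h_i$ have a nonnegative sum, and the largest one bounds the others in absolute value.

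\begin{lemma}\label{L6}
Let $(H,h,h')$ be present, with sum $k$ and with largest entry $H$. Then $2H\leq k+2$. If $2H>k$ and $(H,-H,k)$ is not present, then $k=2H-1$ and $(H,-h,H-1+h)$ is present.
\end{lemma}

\pf Choose $v\in V[H]$ and $y\in V[h]$ such that $g(v,y,\cdot)$ is nonzero on $V[h']$. Put $\sigma_j=(p_1+p_j)^2$, so that $\sigma_2+\sigma_3+\sigma_4=0$ on $X_4$. For momenta $p_i=\lambda_i\tl_i$, let $F$ be the part of weight $2k+4$ of
\[
\sigma_2\sigma_3\sigma_4\,\cA_4(v,y,\bar y,\bar v).
\]
The helicities are $(h_1,\dots,h_4)=(H,h,-h,-H)$. We first determine the form of $F$.

Since $\sigma_2\sigma_3\sigma_4\cA_4$ is a polynomial cocycle, $F$ is regular on the variety $\sum\lambda_i\tl_i=0$ wherever no spinor vanishes. This variety is a complete intersection of dimension $12$. It is singular only where the $\lambda_i$ and the $\tl_i$ are both collinear, which is in dimension $9$. It is therefore normal and, being a cone, irreducible. The spinors vanish in codimension two. Thus $F$ is a polynomial, and by $SL_2\times SL_2$-invariance it is a polynomial in the brackets. As $\sum h_i=0$, each monomial contains $k+2$ brackets of each kind.

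On a dense open set, momentum conservation gives $[ij]=\frac12\rho\,\varepsilon_{ijlm}\langle lm\rangle$ for one factor $\rho$. Hence $F/\rho^{k+2}$ is an $SL_2$-invariant polynomial in the $\lambda_i$, of degree $k+2-2h_i$ in $\lambda_i$. Put $d=k+2-2H$. By the Clebsch--Gordan rule, these invariants form a space of dimension at most $d+1$ if $d\geq0$, and they vanish if $d<0$. Consequently
\begin{equation}\label{form}
F=([12]\langle34\rangle)^{H+h}([13]\langle24\rangle)^{H-h}\,\Phi(\sigma_2,\sigma_3)
\end{equation}
with $\Phi$ a homogeneous polynomial of degree $d$, because these expressions already span a space of dimension $d+1$.

We next show that $F\neq0$. Take $\lambda_1=\lambda_2=\lambda$, $\tl_1+\tl_2=\bar\lambda$ and $[12]\neq0$, with $p_4=-\bar p_1$ and $p_3=-\bar p_2$. Then $p=p_1+p_2$ is real and null, and $\sigma_3\sigma_4\neq0$. Use a real orthonormal basis of $V(p)$ in (\ref{fact}). Since $S_3$ is real, the part of weight $k'$ of the second factor is $(-1)^{k'}$ times the conjugate of that of the first. Different weights involve different helicities of $x$, which are orthogonal. Thus $F$ is a nonzero multiple of the squared norm of $g(v,y,\cdot)$ on $V[h']$. Hence $\Phi\neq0$ and $d\geq0$.

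Suppose now that $\sigma_j$ does not divide $\Phi$. Take $\lambda_1$ and $\lambda_j$ collinear, the $\lambda_i$ otherwise generic, and $\rho=1$. At this point $\sigma_j=0$, and $F\neq0$ by (\ref{form}). So some term of (\ref{fact}) is nonzero, with $x$ of some helicity $h_x$ in the first factor and of helicity $-h_x$ in the second. The $\lambda$'s are collinear in the first factor and the $\tl$'s in the second. Both factors therefore have weight $H+h_j+h_x$, and the two weights add up to $2k$. It follows that $(H,h_j,k-H-h_j)$ is present.

If $2H>k$ then $d\leq1$. If moreover $(H,-H,k)$ is not present, then $\sigma_4$ divides $\Phi$. Thus $d=1$ and $\sigma_3$ does not divide $\Phi$, which gives the last assertion. $\square$\\

\noindent{\bf Proof of Theorem~\ref{T2}$(i)$} By (\ref{top}), a vertex with $k<2s$ gives a present triple of sum $k$ with $2H>k$. Suppose $k\geq3$. The first part of Lemma~\ref{L6} bounds the entries of all present triples of sum $k$, and shows that none of them is equal to $k$. Among these triples, written in decreasing order, let $(H,h,h')$ be the largest in the lexicographic order. Then $2H>k$, and the second part of the lemma shows that $(H,H-1+h,-h)$ is present. Since $H\geq2$, this contradicts maximality.

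Therefore $k\leq2$. Together with $s\leq k<2s$, this leaves $k=s=1$ and $k=s=2$, and Proposition~\ref{P2} applies. $\square$

\section{Digression on the cohomology of the light cone}

The obstruction $o_n$ defines a class in $H^1(K_n)$. In this section we show that, in large weight or for large $n$, such a class is detected where only one or two momenta vanish. We put $\bar s=\max(s,1)$ and $M_Y=H^0(C_Y)$, and we denote by $H^j_0$ the local cohomology at the origin. The module $M_Y$ consists of the gauge invariant linear observables. The $H^j(C_Y)$ with $j\geq1$ are dual to spaces of generalized Killing tensors, analogous to those met in \cite{DVH}.

\begin{lemma}\label{L7}
Let $s=s(Y)$. One has $H^j(C_Y)=0$ for $j<0$. For $j\geq1$, $H^j(C_Y)$ is finite-dimensional and its weights satisfy $w+j\leq\bar s-1$. The Lorentz representations in $H^1(C_Y)$ have first row of length $s-1$. Finally, $H^j_0(M_Y)=0$ for $j\leq1$, and the weights of $H^j_0(M_Y)$ satisfy $w+j\leq\bar s$.
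\end{lemma}

\pf One has $H_0^j(C_Y)=0$ for $j<D-r-1$, and $D-r-1\geq\max(r+1,3)$. By Lemma~\ref{L2}, the map $H^j(C_Y)\to H^j(\cN,\cE_Y)$ is therefore injective for all $j$ and bijective for $j=0$. It follows that $H^j_0(M_Y)$ vanishes for $j\leq1$ and equals $H^{j-1}(\cN,\cE_Y)$ for $j\geq2$. For $j\geq1$, the module $H^j(C_Y)$ is finitely generated and supported at the origin, so it is finite-dimensional.

The part of weight $w$ of $H^j(\cN,\cE_Y)$ is the cohomology on the projective quadric of the homogeneous bundle of highest weight $(w,y_1,\dots,y_r)$, where the $y_i$ are the row lengths. For even $D$ and $y_r>0$ there is a second bundle, with $-y_r$, which is its mirror image. Put $x=w+D/2-1$ and $\ell_i=y_i+D/2-1-i$. Bott's theorem \cite{Bott} says that there is no cohomology if $|x|$ is one of the $\ell_i$. Otherwise, let $i$ be the number of $\ell$'s larger than $|x|$. The cohomology then sits in degree $j=i$ if $x\geq0$, and in degree $j=D-2-i\geq2$ if $x<0$. For $j=1$ its highest weight is $(y_1-1,w+1,y_2,\dots)$.

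In the first case, with $j\geq1$, the inequality $x<\ell_j$ gives $w+j<y_j\leq s$. In the second case one has $|x|\geq D/2-1-i$, which gives $w+j\leq0$. So $w+j\leq\bar s-1$ whenever $j\geq1$, and the lemma follows. $\square$\\

We write $\tau_{\leq a}$ for the canonical truncation of a complex, i.e. the subcomplex made of the terms of degree $<a$ and of the cocycles of degree $a$. We write $\Kos(L)$ for the Koszul complex of the $D$ components of $P$ on $L$. Its generators have degree $-1$ and weight $1$. The complex $K_n$ is quasi-isomorphic to $\Kos(C)$, where $C=C_1\otimes\dots\otimes C_n$.

On $\cN^m$ with $m\geq3$, the components of $P$ form a regular sequence by Lemma~\ref{L4}. On $\cN^2$ the Koszul complex computes the Tor sheaves of the hypersurface $p^2=0$ with itself. Its cohomology lies therefore in degrees $-1$ and $0$, and on $X_2\simeq\cN$ one has
\begin{equation}\label{tor}
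\cH^{-1}\Kos(\cE\boxtimes\cE')=(\cE\otimes\cE')\,\theta
\end{equation}
where the generator $\theta$, which corresponds to $p^2$, is invariant of weight two.

\begin{proposition}\label{P3}
Let $n\geq4$ and let $o\in H^1(K_n)$ have weight $w$. Assume that $w\geq\sum\bar s_i$ or that $n\geq D+2$. Then $o=0$ provided that:
\begin{enumerate}
\item[$(a)$] its germ vanishes at the general points of each $Z_{\{i\}}\simeq X_{n-1}$;
\item[$(b)$] if $n=4$, its germ at each point of each $Z_{\{i,j\}}$ comes from $\Kos(\tau_{\leq1}C)$.
\end{enumerate}
\end{proposition}

\pf In the first case we keep, in all modules below, only the weights $\geq\sum\bar s_i$. This is an exact operation which does not change the germs outside the origin.

Consider the spectral sequence $E_2^{j,l}=H^j\Kos(H^l(C))\Rightarrow H^{j+l}(K_n)$, in which $j\leq0$. The module $H^l(C)$ is the sum of the
\[
L=H^{l_1}(C_1)\otimes\dots\otimes H^{l_n}(C_n),\qquad\textstyle\sum l_i=l.
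\]
Fix such an $L$ with $l\geq1$, and let $j+l$ be $0$ or $1$. Put $I=\{i\mid l_i>0\}$ and $m=n-|I|$. Let $Z'$ be the union of the origin and of the $Z_J$ with $J\supsetneq I$. The cohomology of $\Kos(L)$ is supported on $Z_I\cup Z'$. We claim that
\begin{equation}\label{van}
H^j_{Z'}(\Kos(L))=0.
\end{equation}

Near a stratum $Z_J\subset Z'$ other than the origin, $L$ is the tensor product of a finite-dimensional module, of at least one $M_i$ with $i\in J$, and of a bundle on $\cN^{n-|J|}$. In the latter variety $Z_J$ has codimension at least $D-1$. By Lemma~\ref{L7} and the K\"unneth formula, the local cohomology of $L$ along $Z_J$ starts in degree at least $D+1$. That of $\Kos(L)$ thus starts in degree at least $1>j$.

At the origin, the same lemma and formula show that $H_0^j(\Kos(L))$ can be nonzero in weight $w$ only if
\[
w+j+l\leq\sum\bar s_i-|I|\qquad\mbox{and}\qquad j\geq2m-D.
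\]
The first inequality fails for $w\geq\sum\bar s_i$. Since $l\geq|I|$, the second one implies $j+l\geq n-D$, which fails for $n\geq D+2$. This proves (\ref{van}).

Hence $H^j\Kos(L)$ injects into the hypercohomology of $\Kos(L)$ on the complement of $Z'$. Filter the finite-dimensional factor of $L$ by weight, so that its momenta act by zero on the quotients. There are three cases.
\begin{itemize}
\item If $m\leq1$, the hypercohomology vanishes.
\item If $m=2$, it vanishes for $j<-1$, and an element of degree $-1$ is determined by its germs on $Z_I$.
\item If $m\geq3$, it vanishes for $j<0$. An element of degree $0$ is a section of an iterated extension of vector bundles on the reduced variety $Z_I$, so it is determined by its germs at general points.
\end{itemize}
In particular $E_2^{-l,l}=0$ for $l\geq2$, so no differential hits total degree one. Moreover $E_2^{1-l,l}=0$ for $l\geq3$. We obtain an exact sequence
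\[
0\to E_2^{0,1}\to H^1(K_n)\to E_2^{-1,2},
\]
whose last arrow is induced by $C\to C/\tau_{\leq1}C$. A nonzero summand of $E_2^{-1,2}$ has $m=2$ and $|I|\leq2$, so that $n=4$ and $|I|=2$. By $(b)$ the image of $o$ in it is zero. Thus $o$ lies in $E_2^{0,1}$, whose summands have $|I|=1$ and $m\geq3$. By $(a)$ it vanishes. $\square$

\section{Existence to all orders}

Let $K_n'\subset K_n$ be the subcomplex obtained by replacing $C_1$ with $\tau_{\leq0}C_1$. Its cocycles are, roughly speaking, those which depend on the first field through its curvature. Near $Z_{\{1\}}$, each tensor factor of $K_n'$ has its cohomology in degree zero. Consequently
\begin{equation}\label{nopos}
\cH^1(K_n')=0\quad\mbox{at the points of } Z_{\{1\}}.
\end{equation}
The next lemma is where the threshold enters for the second time.

\begin{lemma}\label{L8}
An invariant cocycle of $K_3$ of degree zero and of weight $k\geq2s_1$ is cohomologous, near each point of $Z_{\{1\}}$, to a cocycle of $K_3'$.
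\end{lemma}

\pf We must show that its image in $\cH^0(K_3/K_3')$ vanishes along $Z_{\{1\}}$. There the Koszul cohomology lies in degrees $-1$ and $0$, so this sheaf is $\cH^{-1}\Kos(H^1(C_1)\otimes\cE_2\boxtimes\cE_3)$. Suppose that the image is nonzero, and filter $H^1(C_1)$ by weight. The functor $\cH^{-1}\Kos$ is left exact here. By (\ref{tor}) we obtain, for some weight $w$, a nonzero invariant section of $H^1(C_1)_w\otimes\cE_2\otimes\cE_3$ on $\cN$ of degree $k-2-w$ in $p$. By Lemmas~\ref{L3} and \ref{L7}, this degree is $s_1-1$, with $s_1\geq1$ and $w\leq s_1-2$. Hence $k\leq2s_1-1$, contrary to the assumption. $\square$

\begin{lemma}\label{L9}
Let $S$ be consistent to order $n-1\geq3$, and assume that all the vertices of $S_3$ have $k\geq2s$. Then the homogeneous components of the cocycle $o_n$ satisfy conditions $(a)$ and $(b)$ of Proposition~\ref{P3}.
\end{lemma}

\pf Lemma~\ref{L8} applies to every leg of every component of $S_3$. For $(a)$, take a general point of $Z_{\{1\}}$. Let $\Sigma$ consist of all the splittings except those with a part $\{1,j\}$. The propagators of $\Sigma$ are regular at this point, and a tree contains at most one splitting outside $\Sigma$. By Lemma~\ref{L5}, the germ of $o_n$ is cohomologous to
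\[
\sum_{j=2}^nS_3(1,j,\cdot)\circ\cA_{n-1}(\cdot,\mbox{other legs}).
\]
Each $\cA_{n-1}$ is a cocycle, regular at our point. Each $S_3(1,j,\cdot)$ may be replaced by a local cocycle of $K_3'$. The sum then lies in $K_n'$, and it is exact by (\ref{nopos}).

For $(b)$, take the point $(0,0,p,-p)$. Up to signs, $o_4$ is the sum of the three cocycles
\[
S_3(1,3,\cdot)\circ S_3(\cdot,2,4),\quad S_3(1,4,\cdot)\circ S_3(\cdot,2,3),\quad S_3(1,2,\cdot)\circ S_3(\cdot,3,4).
\]
By Lemma~\ref{L8}, the first two are locally cohomologous to cocycles whose legs $1,2$ lie in $\tau_{\leq0}C_1\otimes\tau_{\leq0}C_2$. In the third one, the exchanged field $x$ has momentum zero, and we apply Lemma~\ref{L8} to the leg $x$ of $S_3(x,3,4)$. Contraction with $S_3(1,2,\cdot)$ is a chain map $C_x\to C_1\otimes C_2$ of degree one, so it sends $\tau_{\leq0}C_x$ into $\tau_{\leq1}(C_1\otimes C_2)$. Thus the germ of $o_4$ comes from $\tau_{\leq1}(C_1\otimes C_2)\otimes C_3\otimes C_4$. By Lemma~\ref{L2}, this complex represents $\tau_{\leq1}C$ near our point. $\square$\\

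\noindent{\bf Proof of Theorem~\ref{T2}$(ii)$ and $(iii)$} For $n\geq D+2$, Lemma~\ref{L9} and Proposition~\ref{P3} show that $o_n$ is exact, so (\ref{master}) can be solved for $S_n$. This is $(iii)$.

For $(ii)$ we may discard the exact components of $S_3$, since a canonical transformation restores them. Call a choice of $n$ fields and of a weight $w$ {\sl admissible} if it arises from a trivalent tree with these fields on its leaves, whose $n-2$ nodes $\nu$ are labelled by vertices of $S_3$, with
\[
w=2+\sum_\nu(k_\nu-2).
\]
If $S_3,\dots,S_{n-1}$ have only admissible components, then so does $o_n$. If $o_n$ is exact, $S_n$ can be chosen with the same property.

A vertex with $s=0$ has $k=0$ by (\ref{range}), so our assumption gives $s_\nu\geq1$ and $k_\nu-2\geq2s_\nu-1$. For $n\geq4$, a node carries $m_\nu\leq2$ leaves. Checking the three values of $m_\nu$, one finds
\[
k_\nu-2\geq1-m_\nu+\sum_{i\ {\rm at}\ \nu}\bar s_i.
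\]
Summing over $\nu$ gives $w\geq\sum\bar s_i$. By Lemma~\ref{L9} and Proposition~\ref{P3}, $o_n$ is exact, and the induction proceeds. $\square$

\section{Structure of the gravitational sectors}

Let $S$ be consistent to all orders, and let $G$ be the Euclidean space spanned by the labels of the gravitons. For $u\in G$ and a traceless symmetric tensor $\epsilon$ on $W$, the constant field $u\epsilon$ is $Q$-closed. The value of $S_3(u\epsilon,x,y)$ at momenta $(0,p,-p)$ is therefore defined for $x,y\in V(p)$, and depends only on the class of $S_3$. By Lemma~\ref{L3} it has the form
\begin{equation}\label{kappa}
S_3(u\epsilon,x,y)=\epsilon(p,p)\,(x,\kappa(u)y)
\end{equation}
where $\kappa(u)$ is a real endomorphism of $V$ which commutes with $SO(D-2)$. By Bose symmetry $\kappa(u)$ is symmetric. Its restriction to the gravitons is an endomorphism of $G$.

Replace $\tl_1$ by $t\tl_1$ in (\ref{base}), keeping $\tl_2$ fixed. The amplitude of weight two and the polarization $e_+^{\otimes2}$ of the first leg are both multiplied by $t^2$. Dividing by $t^2$ and letting $t$ tend to zero, we get
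\begin{equation}\label{kg}
(x,\kappa(u)y)=(-1)^hg(ue_+^{\otimes2},x,y),\qquad x\in V[h],\ y\in V[-h].
\end{equation}
By Proposition~\ref{P2}, $\kappa$ thus describes exactly the vertices of Einstein type, and it vanishes on all fields other than gravitons and $p$-forms. Taking $x=u'e_+^{\otimes2}$ and exchanging the first two legs, we also obtain
\begin{equation}\label{comm}
\kappa(u)u'=\kappa(u')u\qquad(u,u'\in G).
\end{equation}
The next lemma is Weinberg's identity \cite{Wei} in our setting.

\begin{lemma}\label{L10}
For $n\geq3$ and $u\in G$, one has at the general points of $X_n$
\[
\sum_{j=1}^np_j\,\cA_n(x_1,\dots,\kappa(u)x_j,\dots,x_n)=0.
\]
\end{lemma}

\pf Choose $p_0\in\cN$ with all $p_0\cdot p_j\neq0$, and $\xi\in p_0^\perp$. Since $P$ is a submersion at the given point, there are curves $p_j(t)$ in $\cN$ through the $p_j$ with $\sum p_j(t)=-tp_0$. Extend the $x_j$ to $Q$-closed elements along these curves. Evaluate $\cA_{n+1}$ on them and on the graviton $u\epsilon$ of momentum $tp_0$, where $\epsilon=p_0\otimes\xi+\xi\otimes p_0$. For small $t\neq0$ the result vanishes, because $\epsilon$ is zero in $V(tp_0)$.

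The only propagators which are singular at $t=0$ are those which separate the new leg and one leg $j$ from the others. By (\ref{fact}) and (\ref{kappa}), the residue at $t=0$ is, up to sign,
\[
\sum_j\frac{\epsilon(p_j,p_j)}{2p_0\cdot p_j}\,\cA_n(\dots,\kappa(u)x_j,\dots)=\sum_j(\xi\cdot p_j)\,\cA_n(\dots,\kappa(u)x_j,\dots).
\]
As $p_0$ varies, the vectors $\xi$ span $W$. $\square$\\

\noindent{\bf Proof of Theorem~\ref{T3}} For $n=3$ the only linear relation between the momenta is $P=0$. So Lemma~\ref{L10} says that $\kappa(u)$ can be moved from any argument of $g$ to any other. With (\ref{kg}) this gives
\begin{equation}\label{alg}
\kappa(\kappa(u)u')=\kappa(u)\kappa(u')=\kappa(u')\kappa(u).
\end{equation}
The $\kappa(u)$ are thus commuting real symmetric operators. Let $V^{(0)}$ be their common kernel and let $V^{(1)},\dots,V^{(N)}$ be their other joint eigenspaces. On $V^{(a)}$ one has $\kappa(u)=(u_a,u)$ for some nonzero $u_a\in G$.

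On this space (\ref{alg}) reads $(u_a,\kappa(u)u')=(u_a,u)(u_a,u')$, whence $\kappa(u)u_a=(u_a,u)u_a$. So the graviton $u_a$ belongs to $V^{(a)}$, and the $u_a$ are mutually orthogonal. If $u$ is any graviton in $V^{(a)}$, then (\ref{comm}) gives $(u_a,u_a)u=(u_a,u)u_a$. This proves $(i)$ and $(ii)$.

Now take each $x_j$ in one summand, with at least two different summands occurring. For some $a\geq1$, the set $I$ of the legs in $V^{(a)}$ is then nonempty and proper. Lemma~\ref{L10} with $u=u_a$ gives $p_I\,\cA_n(x_1,\dots,x_n)=0$. Since $p_I\neq0$ at general points, $(iii)$ follows.

If there is no form of degree $(D-2)/2$, all the $V_Y$ on which $\kappa$ can be nonzero are irreducible over $\C$ and pairwise inequivalent. So $\kappa$ acts only on the labels of the fields, and after an orthogonal change of basis each field belongs to one summand. Call a term {\sl mixed} if it contains fields of two summands, and suppose that $S_2,\dots,S_{n-1}$ have no mixed term. Then neither $o_n$ nor the trees with an internal edge have one. The mixed part of $S_n$ is therefore a cocycle, and its value on plane waves is the mixed part of $\cA_n$, which is zero. By Proposition~\ref{P1} it is of the form $\delta R$ with $R$ local. The canonical transformation generated by $R$, with the appropriate sign, removes it. It changes neither the terms of lower order nor $\kappa$. The result follows by induction on $n$. $\square$

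\section{Further remarks}

Let us first illustrate the theorems. If the third field is a scalar, the tensor product of Theorem~\ref{T1} is $V_1[s_1]\otimes V_2[s_2]$. A vertex then exists exactly when $Y_1$ and $Y_2$ agree after removal of their first rows, and it has $k=s_1+s_2$. By Theorem~\ref{T2}$(i)$, it is obstructed unless $Y_1=Y_2$ or it is a minimal coupling of scalars to a vector or to a graviton.

Both sides of the threshold are well populated. The tensor product of two cubic amplitudes, restricted to the Cartan products of the representations, is again a cubic amplitude. For irreducible representations it is nonzero, since by the Borel--Weil theorem it is a product of nonzero sections on a connected manifold. For $D\geq9$, the trace of a product of three elements of $\wedge^2W'$ gives a vertex of three $3$-forms with $k=3$. Multiply it by $j$ Yang--Mills vertices and by $s-1-j$ vertices cubic in Maxwell curvatures. One obtains vertices of three fields with rows $(s,1,1)$ and with
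\[
k=3s-2j,\qquad0\leq j\leq s-1.
\]
For $j>0$ they have too few derivatives to be cubic in the curvatures. They nevertheless extend to all orders when $j<s/2$, while they are obstructed when $j>s/2$.\\

Infinite towers of fields do not remove the obstruction. Suppose that the collection is infinite, with finitely many fields for each number of columns, and that $S_3$ is taken without exact components. By (\ref{range}), each weight of $S_3$ involves finitely many fields, so the quartic equation is a finite sum in each weight. Section 5 makes no use of a largest spin. Theorem~\ref{T2}$(i)$ therefore holds for such a collection, even if $S_3$ and $S_4$ are infinite series in derivatives.\\

Some questions remain. At the threshold $k=2s$ obstructions do occur: the Chapline--Manton couplings of $p$-forms, for instance, must satisfy quadratic identities \cite{HK}. Theorem~\ref{T2}$(iii)$ confines such conditions to the orders $n\leq D+1$, but we have not written them explicitly. Nor have we classified the completions of the Yang--Mills and Einstein vertices. Fermions, dual descriptions with more than $r$ rows, and curved backgrounds are outside the scope of this paper. Finally, the positivity of the free action is used in Theorem~\ref{T2}$(i)$ and in Theorem~\ref{T3}, but not in Theorem~\ref{T1} or in the existence results.

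\end{document}
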